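\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newcommand{\F}{{\cal F}}
\newcommand{\U}{{\cal U}}
\newcommand{\N}{{\cal N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\Dn}{\operatorname{Down}}

\title{Tight bounds for minimum-cost edge-covers\\ of crossing biset-families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of covering a crossing biset-family on $n$ nodes by directed edges of minimum cost. Nutov gave ratio $O(\log n)$ for this problem, and better ratios for families that satisfy a regularity condition. Belgi and Nutov recently obtained a constant ratio for regular families in which all boundaries have the same size. We show that if every boundary has between $k'$ and $k$ nodes, then ratio $O\left(1+\log\frac{n-k'}{n-k}\right)$ can be achieved relative to the standard LP, without any regularity assumption. This is best possible. For all $n,k',k$ the integrality gap is of the same order, even for regular families, and the general problem is NP-hard to approximate within $\Omega(\log n)$. The hardness holds already for the standard version of {\sf $(S,T)$-Edge-Connectivity Augmentation}, where it matches the ratio of Cheriyan and Laekhanukit.
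\end{abstract}

\section{Introduction}

\subsection{Problem definition and main results}

Let $V$ be a set of $n$ nodes. A {\em biset} is a pair $\hat X=(X,X^+)$ with $X\subseteq X^+\subseteq V$. It partitions $V$ into the {\em inner part} $X$, the {\em boundary} $\Gamma(\hat X)=X^+\setminus X$, and the {\em co-set} $X^*=V\setminus X^+$. All members of our families have a nonempty inner part and a nonempty co-set. Inclusion, intersection and union of bisets are componentwise. Thus the co-set of $\hat X\cap\hat Y$ is $X^*\cup Y^*$, and that of $\hat X\cup\hat Y$ is $X^*\cap Y^*$. The {\em co-family} of a family is obtained by exchanging inner parts with co-sets.

\begin{definition}
Bisets $\hat X,\hat Y$ {\em cross} if $X\cap Y\ne\emptyset$ and $X^*\cap Y^*\ne\emptyset$. A family $\F$ is {\em crossing} if it contains the intersection and the union of any two members that cross. It is {\em $k$-regular} if it contains the intersection and the union of any two members with $X\cap Y\ne\emptyset$ and $|X\cup Y|\le n-k-1$.
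\end{definition}

A directed edge {\em covers} $\hat X$ if its tail is in $X$ and its head is in $X^*$.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
{\sf Biset-Family Edge-Cover}\\
{\em Instance:} A digraph $(V,E)$ with costs $c_e\ge0$, and a biset-family $\F$ on $V$.\\
{\em Objective:} Find a cheapest $J\subseteq E$ that covers every member of $\F$.
\end{minipage}}
\end{center}

The value of the standard LP-relaxation is
\[
\tau(\F)=\min\Big\{\sum_{e\in E}c_ex_e:\ x\ge0,\ \sum_{e\text{ covers }\hat X}x_e\ge1\ \text{ for all }\hat X\in\F\Big\}.
\]
The {\em residual family} $\F^J$ consists of the members that $J$ does not cover. A {\em core} of a family is an inclusion-minimal member. As in \cite{N14,BN1}, a crossing family is accessed through an oracle. Given any set $J$ of ordered pairs of nodes and two nodes $u,v$, the oracle returns the least and the greatest member of $\F^J$ that $uv$ covers, or reports that there is none. The cores of $\F^J$ are the minimal ones among these least members.

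The main theorem of Nutov \cite{N14} gives the following ratios for crossing $\F$, relative to $\tau(\F)$.
\begin{itemize}
\item[(a)] $O(\log n)$ in general.
\item[(b)] $O(\log\min\{\frac n{n-k},n-k\})$ if $\F$ and its co-family are $k$-regular and all boundaries have size $k$.
\item[(c)] $O(\frac n{n-k}\log\frac n{n-k})$ if $\F$ and its co-family are $k$-regular and all boundaries have size at most $k$.
\end{itemize}
We replace the three cases by a single bound that does not need regularity. Define the {\em spread} of $\F$ by
\[
\Lambda(\F)=\frac{n-\min_{\hat X\in\F}|\Gamma(\hat X)|}{n-\max_{\hat X\in\F}|\Gamma(\hat X)|}.
\]

\begin{theorem}\label{t:alg}
{\sf Biset-Family Edge-Cover} with crossing $\F$ has a polynomial time algorithm that returns a cover of cost $O(1+\log\Lambda(\F))\cdot\tau(\F)$. In particular, the ratio is $O(1)$ if all boundaries have the same size, and it is $O(1+\log\frac n{n-k})$ if all boundaries have size at most $k$.
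\end{theorem}

Our second result shows that this ratio is optimal up to a constant factor.

\begin{theorem}\label{t:low}
There is a constant $\varepsilon_0>0$ such that the following holds for {\sf Biset-Family Edge-Cover} with crossing $\F$ and unit costs.
\begin{itemize}
\item[{\em (i)}] For all $0\le k'\le k\le n-2$ there is an instance on $n$ nodes with integrality gap at least $\varepsilon_0\log\frac{n-k'}{n-k}$, in which all boundaries have size between $k'$ and $k$, and both $\F$ and its co-family are $k$-regular.
\item[{\em (ii)}] It is NP-hard to approximate the problem within $\varepsilon_0\log n$. For every sufficiently large constant $\lambda$, it is NP-hard to approximate it within $\varepsilon_0\log\lambda$ when $\Lambda(\F)\le\lambda$.
\end{itemize}
In {\em (ii)} the family is given by the minimum cuts of an explicit digraph, so the oracle is a maximum flow computation.
\end{theorem}

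Both theorems also hold for undirected edges. For Theorem~\ref{t:alg}, bidirect the edges and lose a factor of $2$. In the instances of Theorem~\ref{t:low}, no node lies both in an inner part and in a co-set, so directions are irrelevant.

\subsection{Related work and applications}

Crossing biset-families were used by Frank and Jord\'an \cite{FJ} to study node-connectivity augmentation. Ratio (a) builds on the work of Kortsarz and Nutov \cite{KN} and of Fakcharoenphol and Laekhanukit \cite{FL}. For the subset connectivity problem that motivates case (c), Nutov \cite{N18} later removed the factor $\frac n{n-k}$. Belgi and Nutov \cite{BN1} recently obtained ratio $13/4$ in case (b), and hence for directed {\sf $k$-Connectivity Augmentation}. They then gave a constant ratio for {\sf $k$-Connected Subgraph} \cite{BN2}. Both of their covering theorems assume a form of regularity.

Theorem~\ref{t:alg} gives a constant ratio for every crossing family of bounded spread, although in case (b) our constant is much larger than $13/4$. Theorem~\ref{t:low} shows that a constant ratio is impossible for all crossing families, unless P$=$NP. We know of no earlier super-constant lower bound for crossing families, either on the integrality gap or on the approximability. The example in \cite{ACL} rules out iterative rounding only.

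Cheriyan and Laekhanukit \cite{ChL} considered the following problem, in what they call its standard version.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
{\sf $(S,T)$-Edge-Connectivity Augmentation}\\
{\em Instance:} A digraph $G_0$ with disjoint node sets $S,T$ that has $\ell$ edge-disjoint $st$-paths for all $s\in S$, $t\in T$, and a set $E\subseteq S\times T$ of edges with costs.\\
{\em Objective:} Find a cheapest $J\subseteq E$ such that $G_0+J$ has $\ell+1$ such paths for all $s\in S$, $t\in T$.
\end{minipage}}
\end{center}

They gave an $O(\log n)$-approximation algorithm. Our hard instances are instances of this problem, so their ratio is optimal.

\begin{corollary}\label{c:st}
{\sf $(S,T)$-Edge-Connectivity Augmentation} is NP-hard to approximate within $\Omega(\log n)$, even with unit costs.
\end{corollary}

\section{Proof of Theorem~\ref{t:alg}}

The algorithm works in rounds. Each round costs $O(\tau(\F))$ and reduces the size of the largest co-set by a constant factor. We assume that $E$ covers $\F$, and use the following standard facts freely.

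\begin{fact}\label{f:basic}
An edge that covers $\hat X\cap\hat Y$ or $\hat X\cup\hat Y$ covers $\hat X$ or $\hat Y$, so residual families of a crossing family are crossing. Two bisets covered by the same edge cross. In a crossing family, a core that crosses a member is contained in it. Hence distinct cores contained in a common member have disjoint inner parts.
\end{fact}

\begin{lemma}\label{l:halo}
For crossing $\F$ and any $t\ge0$, one can find in polynomial time an edge set $J$ with $c(J)\le t\cdot\tau(\F)$ such that every member of $\F^J$ contains at least $2^t$ cores of $\F$.
\end{lemma}
\begin{proof}
By \cite[Lemma 2.3 and Corollary 2.6]{N14}, the members of a crossing family that contain exactly one core can be covered in polynomial time, at cost at most the LP value of the family. Do this $t$ times, each time for the current residual family. A member that survives a step contains two cores of the previous family. Their inner parts are disjoint, so the claim follows by induction.
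\end{proof}

\subsection{Covering bisets with large co-sets}

In this subsection and the next, $\F$ is crossing and all its co-sets have size at most $\mu$. Call a member {\em wide} if its co-set has size at least $4\mu/5$. A member contained in a wide member is wide. Moreover,
\begin{equation}\label{e:wide}
\text{two wide members that contain a common member cross,}
\end{equation}
since both co-sets lie in a set of size at most $\mu$. With (\ref{e:wide}) in place of regularity, the primal-dual method of \cite[Section 3]{N14} gives the next lemma. We include the proof because our hypotheses differ.

\begin{lemma}\label{l:pd}
One can find in polynomial time an edge set $I$ with $c(I)\le\tau(\F)$ and, for every wide $\F^I$-core $\hat C$, a member $\hat W_C\in\F$ containing $\hat C$, such that $3\mu/5\le|W_C^*|<4\mu/5$ and no two of the bisets $\hat W_C$ cross.
\end{lemma}
\begin{proof}
{\em Phase 1.} Start with $J=\emptyset$ and the zero solution $y$ of the dual LP. While $\F^J$ has a wide core $\hat Y$, choose one, raise $y_{\hat Y}$ until the dual constraint of some edge $e_Y$ covering $\hat Y$ is tight, and add $e_Y$ to $J$. At the end $J$ covers all wide members.

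If two chosen cores cross, then the earlier is contained in the later, by Fact~\ref{f:basic}. So the inclusion-maximal chosen cores form a family $\U$ in which no two members cross. For $\hat U\in\U$, the only edge of $J$ covering $\hat U$ is $e_U$. Indeed, earlier edges do not cover $\hat U$, and if a later edge $e_Y$ did, then $\hat Y$ would properly contain $\hat U$.

{\em Phase 2.} Let $\F[\U]$ consist of the members of $\F$ contained in some member of $\U$. Scan $J$ in reverse order, and delete an edge whenever the remaining edges cover $\F[\U]$. This can be tested by computing residual cores. Let $I$ be the result.

{\em The cost.} We show that at most one edge of $I$ covers any chosen core $\hat Y$. As all edges of $I$ are tight, this gives $c(I)\le\sum y_{\hat Y}\le\tau(\F)$. Let $\hat Y\subseteq\hat U\in\U$, and let $e\in I$ cover $\hat Y$. Since $e$ was kept, it covers some $\hat Z\in\F[\U]$ that is covered by no other edge of $I$ and by no edge added before $e$. Then $\hat Z$ was uncovered when $\hat Y$ was chosen, and it crosses $\hat Y$, so $\hat Y\subseteq\hat Z$. By (\ref{e:wide}), $\hat U$ is the only member of $\U$ containing $\hat Y$, so $\hat Z\subseteq\hat U$.

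Suppose that $e'\in I$ also covers $\hat Y$, and let $\hat Z'$ be the corresponding biset. Then $\hat Z,\hat Z'$ cross, and $\hat Z\cup\hat Z'\in\F[\U]$. An edge of $I$ covering this union is $e$ or $e'$. Its tail lies in $Y\subseteq Z\cap Z'$, so it covers both $\hat Z$ and $\hat Z'$. Hence $e=e'$.

{\em The bisets $\hat W_C$.} Let $\hat C$ be a wide $\F^I$-core, and let $\hat U\in\U$ cross $\hat C$. Some edge of $I$ covers $\hat C\cap\hat U$. It does not cover $\hat C$, so it is $e_U$. Thus
\begin{equation}\label{e:eU}
e_U\text{ covers }\hat C\cap\hat U,\text{ and its head is not in }C^*.
\end{equation}
If $\hat U$ crosses a wide $\F^I$-core $\hat C'$ as well, then $\hat C\cap\hat U$ and $\hat C'\cap\hat U$ cross by (\ref{e:eU}). So $\hat C,\hat C'$ contain a common member, and $\hat C=\hat C'$ by (\ref{e:wide}). Hence each member of $\U$ crosses at most one wide $\F^I$-core.

Let $\hat U_1,\dots,\hat U_r$ be the members of $\U$ that cross $\hat C$, and put $\hat W_i=\hat C\cup\hat U_1\cup\dots\cup\hat U_i$. If $\hat W_{i-1}$ is a wide member, then it crosses $\hat U_i$, as both contain $\hat C\cap\hat U_i$. In this case $\hat W_i\in\F$ and $|W_{i-1}^*\cup U_i^*|\le\mu$, so $|W_i^*|\ge3\mu/5$.

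Suppose that $\hat W_0,\dots,\hat W_r$ are all wide. Then some $e_Y\in J$ covers $\hat W_r$, and so it covers $\hat C$ or some $\hat U_i$. If it covers $\hat C$, then $\hat Y$ crosses $\hat C$. By (\ref{e:wide}), so does the member of $\U$ containing $\hat Y$, which is therefore some $\hat U_i$. The tail of $e_Y$ is then in $U_i$, and its head is in $W_r^*\subseteq U_i^*$. In both cases $e_Y=e_{U_i}$ for some $i$. But its head is in $W_r^*\subseteq C^*$, contradicting (\ref{e:eU}).

We let $\hat W_C$ be the first $\hat W_i$ that is not wide. If $\hat W_C$ and $\hat W_{C'}$ cross, then a term of the first union crosses a term of the second. By what we have shown, this forces $\hat C=\hat C'$.
\end{proof}

\subsection{Reducing the largest co-set}

Suppose that a biset $\hat D$ contains many of the cores in Lemma~\ref{l:pd}. We will see that two of their bisets $\hat W_C$ yield a member with inner part $D$ and a much smaller co-set. Belgi and Nutov \cite[Section 2.1]{BN1} form such a member and derive a contradiction from equal boundary sizes. Here the member can exist, and we use it to discard constraints while keeping the family crossing.

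\begin{lemma}\label{l:shrink}
One can find in polynomial time an edge set $J$ with $c(J)\le5\tau(\F)$, and an oracle for a crossing family $\F'\subseteq\F^J$, such that all co-sets of $\F'$ have size at most $0.995\mu$ and every cover of $\F'$ covers $\F^J$. A query to $\F'$ takes one query to $\F$.
\end{lemma}
\begin{proof}
Let $J$ be the union of the set $I$ of Lemma~\ref{l:pd} and the set given by Lemma~\ref{l:halo} for $\F^I$ and $t=4$. Let ${\cal D}$ be the family of $\F^J$-cores with co-set larger than $0.9\mu$.

Fix $\hat D\in{\cal D}$. It contains $16$ cores $\hat C_i$ of $\F^I$, all of them wide. Put $\hat W_i=\hat W_{C_i}$ and $K_i=D^*\setminus W_i^*$. Then $|K_i|>0.9\mu-0.8\mu=0.1\mu$. Also $|K_i|\le|C_i^*\setminus W_i^*|\le0.4\mu$. Since
\[
\mu\ge\Big|\bigcup_iK_i\Big|\ge\sum_i|K_i|-\sum_{i<j}|K_i\cap K_j|,
\]
one of the $120$ pairs, say $K_1,K_2$, has $|K_1\cap K_2|>0.005\mu$.

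As $|K_1\cup K_2|<|D^*|$, some node lies in $D^*\cap W_1^*\cap W_2^*$. It follows that $\hat D\cup\hat W_1$ and $\hat D\cup\hat W_2$ belong to $\F$ and cross. It also follows that $W_1\cap W_2=\emptyset$, because $\hat W_1,\hat W_2$ do not cross. So the member
\[
\hat D'=(\hat D\cup\hat W_1)\cap(\hat D\cup\hat W_2)
\]
has inner part $D$ and co-set $D^*\setminus(K_1\cap K_2)$. Every edge covering $\hat D'$ covers $\hat D$, so $\hat D'\in\F^J$. Call $K_1\cap K_2$ and $D^*\setminus(K_1\cap K_2)$ the two {\em classes} of $\hat D$. Each has size at most $0.995\mu$. Define
\[
\F'=\{\hat X\in\F^J:\ \text{for every }\hat D\in{\cal D}\text{ with }\hat D\subseteq\hat X,\ X^*\text{ lies in one class of }\hat D\}.
\]
A member of $\F^J$ with co-set larger than $0.9\mu$ contains some $\hat D\in{\cal D}$. This gives the bound on the co-sets of $\F'$.

{\em $\F'$ is crossing.} Let $\hat X,\hat Y\in\F'$ cross, and let $\hat D\in{\cal D}$. If $\hat D\subseteq\hat X\cap\hat Y$, then the intersecting sets $X^*,Y^*$ lie in the same class of $\hat D$, and so does their union. If $\hat D\subseteq\hat X\cup\hat Y$, then $\hat D$ crosses one of $\hat X,\hat Y$ and is contained in it. So $X^*\cap Y^*$ lies in one class.

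{\em A cover of $\F'$ covers $\F^J$.} Otherwise take an uncovered $\hat X\in\F^J$ with $|X^*|$ minimum. Then $X^*$ meets both classes of some $\hat D\subseteq\hat X$. So $\hat X$ crosses $\hat D'$, and $\hat X\cup\hat D'\in\F^J$ has inner part $X$ and a co-set properly contained in $X^*$. This member is also uncovered, a contradiction.

{\em The oracle.} For a node $v$, let $J_v$ consist of all pairs $uw$ such that, for some $\hat D\in{\cal D}$, we have $u\in D$ and the nodes $v,w$ lie in different classes of $\hat D$. By Fact~\ref{f:basic}, a member of $\F^J$ with $v$ in its co-set belongs to $\F'$ exactly when $J_v$ does not cover it. So we answer a query with head $v$ by adding $J\cup J_v$ to its set of pairs.
\end{proof}

We can now prove Theorem~\ref{t:alg}. Let $d$ be the minimum of $|X|+|X^*|$ over $\F$, and let $\Lambda=\Lambda(\F)$. Then $d\le|X|+|X^*|\le\Lambda d$ for all members. Let $\mu<\Lambda d$ be the largest size of a co-set; it is attained by a core.

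Apply Lemma~\ref{l:shrink} $t=\lceil200\ln(2\Lambda)\rceil$ times, multiplying $\mu$ by $0.995$ each time. All families that arise are subfamilies of $\F$, so the cost is at most $5t\cdot\tau(\F)$. In the last family all co-sets have size at most $d/2$, so all inner parts have size at least $d/2$. By Fact~\ref{f:basic}, each of its members contains fewer than $2\Lambda$ cores. Hence $\lceil\log_2(2\Lambda)\rceil$ steps of Lemma~\ref{l:halo} cover it.

If $\Lambda$ is not known, we try every $t\le\lceil200\ln(2n)\rceil$, finish each trial by repeating the step of Lemma~\ref{l:halo} until everything is covered, and return the cheapest cover.

\section{Proof of Theorem~\ref{t:low}}

We construct a sequence of instances. Each stage nearly doubles the gap and roughly squares the size of the inner parts and co-sets. A stage takes two collections of copies of the previous instance and lets every edge serve one copy from each collection. A two-prover game decides whether the two collections can use the same edges. We first describe the operations that make this possible.

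\subsection{Networks}

Consider an acyclic digraph whose arcs have positive integer or infinite capacities. Suppose that every {\em element} $e$ of a set $E$ has its own source $s_e$, with no entering arc, and its own sink $t_e$, with no leaving arc. Write $e\to f$ if there is a path from $s_e$ to $t_f$. For $A,B\subseteq E$, let $\cut(A,B)$ be the least capacity of an arc set that meets all paths from the sources of $A$ to the sinks of $B$.

The {\em linked part} of $(A,B)$ consists of those $e\in A$ and $f\in B$ that occur in some relation $e\to f$ with $e\in A$, $f\in B$. It has the same cut value as $(A,B)$. A pair of nonempty sets is {\em linked} if it equals its linked part.

\begin{definition}
A {\em network} on $E$ is such a digraph with $e\to e$ for all $e$, together with positive integer weights $\alpha(e),\beta(e)$ and positive integers $\kappa,w$, for which the following holds.
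\begin{itemize}
\item[{\em (N1)}] $\cut(A,B)\ge\alpha(A)+\beta(B)+\kappa$ for every linked pair. A linked pair is {\em tight} if equality holds.
\item[{\em (N2)}] If $(A,B)$ is tight, then $e\to f$ for all $e\in A$, $f\in B$, and $|A\cap B|=w$.
\end{itemize}
The sets $A\cap B$ of the tight pairs are the {\em demands}. A set of elements {\em covers} the network if it meets every demand. The {\em reach} is the least $R$ such that each source reaches at most $R$ sinks and each sink is reached from at most $R$ sources.
\end{definition}

Tight pairs have $w\le|A|,|B|\le R$. A disjoint union of copies of a network is a network. Since $\kappa>0$, its tight pairs are those of the copies.

\begin{lemma}\label{l:graph}
Given a network, let $S$ be its set of sources and $T$ its set of sinks. For each tight pair $(A,B)$ take the biset on $S\cup T$ with inner part $\{s_e:e\in A\}$ and co-set $\{t_f:f\in B\}$. These bisets form a crossing family $\F$ with $\Lambda(\F)\le R$. One can construct an instance $G_0$ of {\sf $(S,T)$-Edge-Connectivity Augmentation} whose minimum cuts induce $\F$, in time polynomial in the size of the network written in unary. A set $J\subseteq E$ covers the network if and only if the edges $s_et_e$, $e\in J$, cover $\F$, or equivalently augment $G_0$.
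\end{lemma}
\begin{proof}
Add two nodes $\sigma,\sigma'$. For every $e$ add infinite arcs $s_e\sigma$ and $\sigma't_e$, an arc $\sigma s_e$ of capacity $\alpha(e)$, and an arc $t_e\sigma'$ of capacity $\beta(e)$. Add an infinite arc $s_et_f$ whenever $e\not\to f$.

Consider a node set $X$ for which $A=\{e:s_e\in X\}$ and $B=\{f:t_f\notin X\}$ are nonempty. If the capacity leaving $X$ is finite, then $\sigma\in X$, $\sigma'\notin X$, and $e\to f$ for all $e\in A$, $f\in B$. For such $(A,B)$, the least capacity leaving a corresponding set $X$ is
\[
\cut(A,B)+\alpha(E\setminus A)+\beta(E\setminus B).
\]
This is at least $\ell=\kappa+\alpha(E)+\beta(E)$, with equality exactly for the tight pairs.

To obtain $G_0$, replace $\infty$ by $\ell+1$, and replace each arc by as many paths of length two as its capacity. If two cuts of value $\ell$ separate the same $s\in S$ from the same $t\in T$, then so do their intersection and union, by submodularity. Hence $\F$ is crossing. The spread is at most $R$ since $2\le|A|+|B|\le2R$. The last claim follows from Menger's theorem.
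\end{proof}

\begin{lemma}[Splitting]\label{l:split}
Given a network on $E$ and $m\ge1$, one can construct two networks on $E\times[m]$, in both of which $(e,i)\to(f,i')$ if and only if $e\to f$. Their demands arise from the old ones as follows.
\begin{itemize}
\item In the {\em parallel split}, each element of a demand is replaced by all its $m$ parts.
\item In the {\em series split}, each element of a demand is replaced by an arbitrary one of its parts.
\end{itemize}
In each split, the new $\kappa,w$ depend only on $m$ and on the old $\kappa,w$.
\end{lemma}
\begin{proof}
Multiply all capacities by $M=mw$. Join each new source $s_{(e,i)}$ to $s_e$, and join $t_e$ to each new sink $t_{(e,i)}$, by infinite arcs. Put $\alpha(e,1)=M\alpha(e)-m+1$ and $\beta(e,m)=M\beta(e)-m+1$, and let all other weights be $1$. In the series split, also add an infinite arc from $s_{(e,i)}$ to $t_{(e,i')}$ whenever $i'<i$.

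Let $(A,B)$ be linked, with finite cut value. Its projection $(A',B')$ to $E$ is linked, and
\begin{equation}\label{e:split}
\cut(A,B)-\alpha(A)-\beta(B)=M\big(\cut(A',B')-\alpha(A')-\beta(B')\big)+\Delta,
\end{equation}
where $\Delta=\alpha((A'\times[m])\setminus A)+\beta((B'\times[m])\setminus B)$. In the parallel split, (\ref{e:split}) is at least $M\kappa$. Equality holds exactly when $(A',B')$ is tight and $\Delta=0$. This proves the first case.

Consider the series split, and let $A_e,B_e\subseteq[m]$ be the parts of $e$ in $A$ and in $B$. For $e\in A'\cap B'$, finiteness of the cut means that $\max A_e\le\min B_e$. So $e$ contributes at least $m-1$ to $\Delta$, with equality exactly when $A_e=\{1,\dots,i\}$ and $B_e=\{i,\dots,m\}$ for some $i$. Put $\kappa'=M\kappa+(m-1)w$. If $(A',B')$ is not tight, then (\ref{e:split}) is at least $M\kappa+M>\kappa'$. If it is tight, then (\ref{e:split}) is at least $\kappa'$. Equality holds exactly when every $e\in A'\cap B'$ has the form just described and all other nonempty sets $A_e,B_e$ equal $[m]$. This proves the second case.
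\end{proof}

\begin{lemma}[Stacking]\label{l:stack}
Let $\N^-,\N^+$ be networks on the same set $E$, with the same $\kappa$ and $w$, of reach at most $R$, and with relations $\to^-$ and $\to^+$. Suppose that
\begin{equation}\label{e:unique}
\text{for all }e,g\in E\text{ there is at most one }f\text{ with }e\to^-f\to^+g.
\end{equation}
Then one can construct a network on $E$, of reach at most $R^2$, whose demands are those of $\N^-$ together with those of $\N^+$.
\end{lemma}
\begin{proof}
The weights of a network can be raised without changing $\to$, $\kappa$, or the tight pairs. To raise $\beta(f)$ by $\delta$, add a node with infinite arcs from all $s_e$ with $e\to f$, and with an arc of capacity $\delta$ to $t_f$. This adds $\delta$ to the cut value of exactly those linked pairs that have $f\in B$. The case of $\alpha$ is symmetric.

Let $\Up(f)=\{g:f\to^+g\}$ and $\Dn(f)=\{e:e\to^-f\}$, and extend this notation to sets by taking unions. Let $W$ be the largest weight in the two networks. Raise the weights so that
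\[
\alpha^-(e)=\beta^+(e)=W,\qquad\beta^-(f)=W|\Up(f)|,\qquad\alpha^+(f)=W|\Dn(f)|.
\]
Join each sink $t_f^-$ to the source $s_f^+$ by an infinite arc. The new network has the sources of $\N^-$, the sinks of $\N^+$, all weights $W$, and the same $\kappa,w$. Its reach is at most $R^2$. Its cut value $\cut(A,B)$ is the minimum of $\cut^-(A,P)+\cut^+(Q,B)$ over all partitions $E=P\cup Q$.

Let $(A,B)$ be linked, and fix a partition. Let $(A_0,P_0)$ be the linked part of $(A,P)$ in $\N^-$, and let $(Q_0,B_0)$ be that of $(Q,B)$ in $\N^+$. Then $A\subseteq A_0\cup\Dn(Q_0)$ and $B\subseteq B_0\cup\Up(P_0)$. In particular at least one of the two linked parts is nonempty. By (N1),
\[
\cut^-(A,P)+\cut^+(Q,B)\ge W|A_0|+\beta^-(P_0)+\alpha^+(Q_0)+W|B_0|+\kappa\ge W|A|+W|B|+\kappa.
\]
This proves (N1). If equality holds, then exactly one linked part is nonempty, and it is tight. If it is $(A_0,P_0)$, then $(A,B)=(A_0,\Up(P_0))$. Otherwise $(A,B)=(\Dn(Q_0),B_0)$.

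Conversely, let $(A,P_0)$ be tight in $\N^-$, and put $B=\Up(P_0)$. Then $e\to g$ for all $e\in A$, $g\in B$. By (N2) and (\ref{e:unique}), the sets $\Up(f)$, $f\in P_0$, are disjoint, so $\beta^-(P_0)=W|B|$. For the same reason,
\begin{equation}\label{e:back}
\text{if }e\in A,\ e\to^-f,\text{ and }\Up(f)\cap B\ne\emptyset,\text{ then }f\in P_0.
\end{equation}
Take $P=\{f:\Up(f)\cap B\ne\emptyset\}$ and $Q=E\setminus P$. Then $\cut^+(Q,B)=0$, and the linked part of $(A,P)$ is $(A,P_0)$ by (\ref{e:back}). So $(A,B)$ is tight. Finally, $A\cap B=A\cap P_0$, by $P_0\subseteq B$ and by (\ref{e:back}) with $f=e$. The tight pairs of $\N^+$ are treated symmetrically.
\end{proof}

\subsection{Games and a mixing lemma}

A {\em game} on a set $\Omega$ is a $D$-regular bipartite multigraph whose two sides are copies of $\Omega$. Each edge $h$ has a left end $h^-$, a right end $h^+$, and a relation $\Pi_h\subseteq[K]\times[K]$. The {\em value} of the game is the largest fraction of relations that can be satisfied by giving each node a label in $[K]$.

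\begin{lemma}\label{l:game}
There is a constant $c_0$ with the following property. Given a {\sf 3SAT} formula of size $N$, a number $0<\varepsilon\le1/4$, and a set $\Omega$ with $|\Omega|\ge(N/\varepsilon)^{c_0}$, one can construct a game on $\Omega$ with $\log K,\log D=O(\varepsilon^{-1/6})$, in time polynomial in $|\Omega|,K,D$. Its value is $1$ if the formula is satisfiable, and at most $\varepsilon$ otherwise.
\end{lemma}
\begin{proof}
Moshkovitz and Raz \cite{MR} reduce {\sf 3SAT}, for any $\delta>0$ that may depend on $N$, to projection games of size $\mathrm{poly}(N/\delta)$ with $2^{O(\delta^{-c})}$ labels, whose value is $1$ or at most $\delta$. Here $c$ is a constant. Dinur and Steurer \cite{DS} show that $t$-fold parallel repetition turns value at most $\delta$ into value at most $(4\delta)^{t/4}$. Take $t=\lceil24c\rceil$ and $4\delta=(\varepsilon/4)^{4/t}$. We get a game, not necessarily regular, with an edge set $H$ of size $\mathrm{poly}(N/\varepsilon)$, with $\log K=O(\varepsilon^{-1/6})$, and with value $1$ or at most $\varepsilon/4$.

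We reduce the degree by the usual expander replacement; cf.\ \cite{Dinur}. For each node, take a $d$-regular expander on the set of its edges, with nontrivial normalized eigenvalues at most $\lambda=\varepsilon/(8\sqrt K)$ in absolute value. Powers of constant-degree expanders give $d=\mathrm{poly}(1/\lambda)$. Form a game on $H$ as follows. For each $h\in H$, join every neighbor of $h$ in the expander of $h^-$ to every neighbor of $h$ in the expander of $h^+$, with relation $\Pi_h$. This game is $d^2$-regular, and it has value $1$ if the old game does.

Fix a labeling of the new game. Compare the distribution of left labels on the neighbors of $h$ with their distribution on the whole expander of $h^-$. The average over $h$ of the squared $\ell_2$-distance is at most $\lambda^2$, so the average $\ell_1$-distance is at most $\lambda\sqrt K=\varepsilon/8$. The same holds on the right. The distributions on the whole expanders form a random labeling of the old game. So the value increases by at most $\varepsilon/4$.

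Finally, fill $\Omega$ with disjoint copies of this game. Fewer than $|H|\le\varepsilon|\Omega|/2$ points are left over. Join the two copies of each of them by $d^2$ edges whose relations are always satisfied.
\end{proof}

The next lemma uses a variant of the small-bias sets of \cite{AGHP}.

\begin{lemma}\label{l:mix}
Let $Y=\mathbb F_q^{r+2}$. For $i=(x,z)\in\mathbb F_q^2$ put $\xi_i=(x,z,zx,\dots,zx^r)\in Y$. Then all functions $f,g:Y\to[0,1]$ satisfy $\Ex_{y,i}\,f(y)g(y+\xi_i)\le\Ex f\cdot\Ex g+r/q$.
\end{lemma}
\begin{proof}
Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. A nontrivial character of $Y$ takes at $\xi_i$ the value $\psi(ax+zP(x))$, where $\deg P\le r$ and $(a,P)\ne(0,0)$. If $P=0$, its average over $i$ is $0$. Otherwise only the roots of $P$ contribute, so the average is at most $r/q$ in absolute value. The claim follows by Fourier expansion, the Cauchy--Schwarz inequality and Parseval's identity.
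\end{proof}

\subsection{The construction}

At stage $j$ we have a network $\N_j$ on a set
\[
E_j=\Omega\times\Sigma\times\Omega^\circ\times\Sigma^\circ\times\Phi,
\]
where $|\Phi|$ is a power of $2$. We call $(\Omega,\Sigma)$ the active register and $(\Omega^\circ,\Sigma^\circ)$ the passive register. The members of $\Omega,\Omega^\circ$ are {\em questions}, and those of $\Sigma,\Sigma^\circ$ are {\em answers}. Each question has a set of {\em legal} answers. An element is legal if both of its answers are legal for its questions. Only legal elements will be available as edges.

At stage $0$ we have $|\Sigma|=|\Sigma^\circ|=|\Phi|=1$, and all answers are legal. The network $\N_0$ consists of disjoint arcs $s_et_e$ of capacity $3$, with $\alpha=\beta=\kappa=w=1$. Its demands are the singletons.

Let $\N_j$ have reach at most $R$. To pass to stage $j+1$ we use a game on $\Omega$, called game $j$, with parameters $K,D$ and edge set $\Omega'$.

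\paragraph{The new register.}
Put $\Sigma'=(\Sigma\times[K])^2$. An answer $(c,c')=((a,b),(a',b'))$ is legal for $h\in\Omega'$ if $a$ is legal for $h^-$, $a'$ is legal for $h^+$, and $(b,b')\in\Pi_h$. A {\em type} is a tuple $\theta=(h,c,c',\omega^\circ,a^\circ)$ in $\Theta=\Omega'\times\Sigma'\times\Omega^\circ\times\Sigma^\circ$.

\paragraph{Parameters.}
Put $L=RK^2D|\Sigma|$ and $r_0=4+\lceil\log_2(|\Phi|L^2)\rceil$. Let $q$ be the least power of $2$ with $q\ge4r_0|\Sigma'||\Sigma^\circ|$, and put $R'=Lq^2$. Let $r$ be the least integer with $q^r\ge|\Phi|R'^2$. Then $r\le r_0$, and so
\begin{equation}\label{e:bias}
|\Sigma'||\Sigma^\circ|\cdot r/q\le1/4.
\end{equation}
Identify $\mathbb F_q^r$ with $Z\times\Phi$ as vector spaces over $\mathbb F_2$, where $|Z|\ge R'^2$. Thus $Y=\mathbb F_q^{r+2}=\mathbb F_q^2\times Z\times\Phi$.

\paragraph{The networks $\N^-$ and $\N^+$.}
Take disjoint copies of $\N_j$ indexed by $\mathbb F_q^2\times Z$. Their elements form the set $\Omega\times\Sigma\times\Omega^\circ\times\Sigma^\circ\times Y$. We obtain $\N^-$ by three splits.
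\begin{enumerate}
\item Split each element in parallel into $K$ {\em wires}. A wire is a tuple $(\omega,c,\omega^\circ,a^\circ,y)$ with $c\in\Sigma\times[K]$.
\item Split each wire in series into $Dq^2$ {\em segments}, indexed by the pairs $(h,i)$ with $h^-=\omega$ and $i\in\mathbb F_q^2$.
\item Split each segment in parallel into $|\Sigma|K$ {\em pieces}, indexed by $c'\in\Sigma\times[K]$.
\end{enumerate}
The pieces are thus the triples $(\theta,y,i)\in\Theta\times Y\times\mathbb F_q^2$. The network $\N^+$ is built in the same way, with $h^+$ in place of $h^-$ and with the roles of $c,c'$ exchanged. Both networks have reach at most $R'$, and they have the same $\kappa$ and $w$.

\paragraph{Stacking.}
Consider a single copy of $\N_j$ within $\N^-$. Its pieces are triples $(\theta,\varphi,i)$ with $\varphi\in\Phi$. Call two of them {\em near} if their sinks are reached from a common source. Nearness does not depend on the indices $i$, and a piece is near at most $R'^2$ pieces, itself included. So we can greedily choose colors $\chi(\theta,\varphi)\in Z$ such that distinct near pairs $(\theta,\varphi)$ get distinct colors. Define a permutation of $Y$ by $\pi_\theta(u,z,\varphi)=(u,z+\chi(\theta,\varphi),\varphi)$, and identify
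\[
\text{the piece }(\theta,y,i)\text{ of }\N^-\quad\text{with}\quad\text{the piece }(\theta,\pi_\theta(y)+\xi_i,i)\text{ of }\N^+.
\]

We check (\ref{e:unique}). Two candidates for $f$ lie in the same copy $(u,z)$ in $\N^-$ and are near there. They also lie in the same copy in $\N^+$. The $\mathbb F_q^2$-coordinate of the latter copy is $u+i$, so the candidates have the same $i$. Comparing $Z$-coordinates then shows that they have the same color. Hence they coincide.

Let $\N_{j+1}$ be the network given by Lemma~\ref{l:stack}. Its element set is $\Theta\times\Phi'$, where $\Phi'=Y\times\mathbb F_q^2$. Its active register is $(\Omega^\circ,\Sigma^\circ)$ and its passive register is $(\Omega',\Sigma')$. This exchange does not affect the gap. It is needed for the size bound, as it makes each answer set square only every second stage.

\subsection{Analysis of the construction}

For $J\subseteq E_j$, let $m_J(\omega,\omega^\circ)$ be the number of elements of $J$ with questions $\omega,\omega^\circ$, divided by $|\Phi|$. Averages over questions are uniform.

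\begin{lemma}\label{l:gap}
\begin{itemize}
\item[{\em (i)}] If games $0,\dots,j-1$ have value $1$, then one can select a legal answer for every question so that the elements with two selected answers cover $\N_j$.
\item[{\em (ii)}] If game $i$ has value at most $4^{-i-1}$ for all $i<j$, then every cover $J$ of $\N_j$ by legal elements satisfies $\Ex\min\{m_J,2^j\}\ge(2^j+1)/2$.
\end{itemize}
\end{lemma}
\begin{proof}
Both claims are clear for $j=0$. We prove them for $j+1$. Given $J\subseteq E_{j+1}$, call a wire {\em complete} if each of its segments has a piece in $J$. By Lemmas \ref{l:split} and \ref{l:stack}, $J$ covers $\N_{j+1}$ if and only if, in every copy of $\N_j$ in $\N^-$ or in $\N^+$, the elements that have a complete wire cover $\N_j$.

(i) Let $a(\omega)$ be the selected answers in the active register, and let $b^-,b^+$ be labelings of the two sides that satisfy game $j$. For $h\in\Omega'$ select $((a(h^-),b^-(h^-)),(a(h^+),b^+(h^+)))$. Keep the selection in the other register. For every old element with selected answers and active question $\omega$, the wire with label $b^-(\omega)$ is complete in $\N^-$, and the wire with label $b^+(\omega)$ is complete in $\N^+$. This proves (i).

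(ii) Let $M^\pm(\omega,\omega^\circ)$ be the number of complete wires of $\N^\pm$ with questions $\omega,\omega^\circ$, divided by $|Y|$. Put $\mu^\pm=\min\{M^\pm,2^j\}$. An element with a complete wire is legal, since all pieces in $J$ are. So the induction hypothesis applies in every copy. Averaging over the copies and using concavity, we get
\begin{equation}\label{e:ind}
\Ex\,\mu^\pm\ge(2^j+1)/2.
\end{equation}
Give each complete wire the weight $p^\pm=\mu^\pm/M^\pm\le1$, and every other wire the weight $0$. The wires of $\N^\pm$ with given questions then have total weight $|Y|\mu^\pm$.

Fix $h$ and $\omega^\circ$, and omit these questions from the notation for wires. Each piece lies in one wire of $\N^-$ and one wire of $\N^+$, and their weights satisfy $1\ge p^-+p^+-p^-p^+$. Sum this inequality over the pieces of $J$ with questions $h,\omega^\circ$, and divide by $|\Phi'|=|Y|q^2$. A complete wire of $\N^\pm$ with questions $h^\pm,\omega^\circ$ contains at least $q^2$ of these pieces, one in each segment $(h,i)$. Hence
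\[
m_J(h,\omega^\circ)\ge\mu^-(h^-,\omega^\circ)+\mu^+(h^+,\omega^\circ)-\sum_\theta\Ex_{y,i}\,p^-(c,a^\circ,y)\,p^+(c',a^\circ,\pi_\theta(y)+\xi_i),
\]
where $\theta=(h,c,c',\omega^\circ,a^\circ)$ ranges over the legal types with these questions. Put
\[
P^\pm(b)=2^{-j}\sum_{a,a^\circ}\Ex_y\,p^\pm((a,b),a^\circ,y).
\]
Then $\sum_bP^\pm(b)\le1$. Since $\pi_\theta$ is a permutation, Lemma~\ref{l:mix} applies to each term of the sum over $\theta$. With (\ref{e:bias}), this bounds the sum by
\[
4^j\sum_{(b,b')\in\Pi_h}P^-(b)P^+(b')+\frac14.
\]
For fixed $\omega^\circ$, the function $P^-$ depends only on $h^-$, and $P^+$ depends only on $h^+$. They therefore extend to a random labeling of game $j$. So the average of the last expression over $h$ is at most $4^j\cdot4^{-j-1}+1/4=1/2$.

Our lower bound on $m_J(h,\omega^\circ)$ is at most $2^{j+1}$, so it is also a lower bound on $\min\{m_J,2^{j+1}\}$. The game is regular, so (\ref{e:ind}) gives $\Ex\min\{m_J,2^{j+1}\}\ge(2^j+1)-1/2=(2^{j+1}+1)/2$.
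\end{proof}

\begin{lemma}\label{l:size}
Suppose that game $i$ has $\log K,\log D=O(2^{i/3})$ for all $i$. Then the reach, weights, finite capacities and constant $\kappa$ of $\N_j$ are at most $2^{O(2^j)}$, and $\N_j$ has size $|E_0|\cdot2^{O(2^j)}$.
\end{lemma}
\begin{proof}
At every second stage $i$, the logarithm of the size of a given answer set doubles and increases by $O(2^{i/3})$. At the other stages it is unchanged. So at stage $j$ we have $\log|\Sigma|,\log|\Sigma^\circ|=O(2^{j/2})$.

Let $x_j=\log R$ and $y_j=\log|\Phi|$ at stage $j$, where $R=1$ at stage $0$ and the next value of $R$ is $R'^2$. Our choice of parameters gives
\begin{align*}
\log q&=O\big(\log(2+x_j+y_j)+2^{j/2}\big),\\
x_{j+1}&=2x_j+4\log q+O(2^{j/2}),\\
y_{j+1}&\le y_j+x_{j+1}+5\log q.
\end{align*}
These relations first give the crude bound $x_j+y_j=2^{O(j)}$. Hence $\log q=O(2^{j/2})$. Then $x_{j+1}=2x_j+O(2^{j/2})$, so $x_j=O(2^j)$, and in turn $y_j=O(2^j)$.

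Each stage multiplies $|\Omega||\Omega^\circ|$ by $D$, so $|E_j|\le|E_0|\cdot2^{O(2^j)}$. It multiplies the largest number in the network by at most $\mathrm{poly}(R')$. It takes at most $2|Y|$ copies of the old digraph and adds $O(|E_{j+1}|R')$ nodes and arcs. The remaining bounds follow because $\sum_{i<j}2^i<2^j$.
\end{proof}

Apply Lemma~\ref{l:graph} to $\N_j$, and allow only the edges $s_et_e$ of the legal elements, each at cost $1$. Put $n_j=|\Omega||\Omega^\circ||\Phi|$. In case (i) of Lemma~\ref{l:gap} there is a cover of cost $n_j$. In case (ii) every cover costs more than $2^{j-1}n_j$.

\subsection{Proof of part (i)}

Start with $|\Omega|=|\Omega^\circ|=1$. In game $i$ let $K=D=4^{i+1}$, and join the two copies of each question by $K$ edges, with the relations $b'\equiv b+s\pmod K$ for $s=1,\dots,K$. Every labeling satisfies exactly a $1/K$ fraction of the edges. So every cover costs more than $2^{j-1}n_j$.

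By induction, all questions of a register have the same number of legal answers, say $\nu$ in the active register and $\nu^\circ$ in the passive one. A stage replaces $\nu$ by $\nu^2K$. We claim that every demand contains exactly $\nu\nu^\circ$ legal elements. A new demand is obtained from an old one by taking all $K$ wires of each element, one segment of each wire, and all pieces of that segment. The segment has $\nu$ legal pieces if the old element is legal, and none otherwise. So the new demand has $\nu\nu^\circ\cdot K\cdot\nu$ legal elements, as claimed.

The value $1/(\nu\nu^\circ)$ on all legal elements is therefore a fractional cover of cost $n_j$. So the integrality gap exceeds $2^{j-1}$, while by Lemma~\ref{l:size} there are $2^{O(2^j)}$ nodes. Thus for every $n_0\ge2$ there is an instance on at most $n_0$ nodes with gap $\Omega(\log n_0)$.

Given $n,k',k$, put $t=n-k$ and $n_0=\lfloor(n-k')/t\rfloor$. If $n_0<2$, a single biset with boundary of size $k$ suffices. Otherwise take the instance for $n_0$ and replace each node by $t$ copies, attaching each edge to one copy of each of its ends. Add nodes that lie in every boundary until there are $n$ nodes. The family stays crossing and the gap is unchanged. Every member has $2t\le|X|+|X^*|\le n_0t$, so its boundary has size between $k'$ and $k$. All inner parts and co-sets have at least $n-k$ nodes, so $\F$ and its co-family are vacuously $k$-regular.

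\subsection{Proof of part (ii)}

Given a {\sf 3SAT} formula of size $N$, let $j$ satisfy $2^j\le\log_2N$. Start with $|\Omega|=|\Omega^\circ|=\lceil(4^{j+1}N)^{c_0}\rceil$. Question sets never shrink, so we can take as game $i$ the game of Lemma~\ref{l:game} with $\varepsilon=4^{-i-1}$. It has $\log K,\log D=O(2^{i/3})$.

By Lemmas \ref{l:size} and \ref{l:graph}, the family $\F$ and the digraph $G_0$ are constructed in time $N^{O(1)}$, and $\log\Lambda(\F)=O(2^j)$. If the formula is satisfiable, there is a cover of cost $n_j$. Otherwise every cover costs more than $2^{j-1}n_j$.

For the largest permitted $j$ we have $2^{j-1}=\Omega(\log N)=\Omega(\log n)$. This proves the first claim and Corollary~\ref{c:st}. For the second claim, take the largest constant $j$ for which the bound of Lemma~\ref{l:size} on the reach is at most $\lambda$. Then $2^{j-1}=\Omega(\log\lambda)$. This completes the proof of Theorem~\ref{t:low}.

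\section{Concluding remarks and open problems}

Theorems \ref{t:alg} and \ref{t:low} determine the worst integrality gap for every range of boundary sizes, and the approximability of the general problem, up to constant factors. We have not determined these factors, and our constants are far apart. It would be interesting to know whether a ratio close to the $13/4$ of \cite{BN1} is possible for all crossing families with equal boundary sizes.

For raising the $(S,T)$-edge-connectivity from $0$ to $k$ in the standard version, the ratio in \cite{ChL} is $O(\log k\cdot\log n)$, and Corollary~\ref{c:st} gives the lower bound $\Omega(\log n)$. Belgi and Nutov \cite{BN2} avoid the factor $\log k$ for {\sf $k$-Connected Subgraph}. We do not know whether it can be avoided here as well.

\end{document}
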